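# Sharp limits on mutual asymmetry: an entropy power inequality for quantum reference frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual asymmetry measures how well one quantum system serves as a reference frame for another. It never exceeds the smaller of the two local asymmetries. We determine the gap in this bound to leading order, for every compact Lie group of positive dimension and for arbitrary mixed states. When both asymmetries are large, the gap is governed by a sharp entropy power inequality, whose exponent is the least codimension of a proper closed subgroup of the identity component. When the system is fixed and the reference grows, we find the smallest gap allowed by the asymmetry of the reference. It is attained asymptotically by a reference made of copies of the system.

## I. Introduction

A phase, a direction or an instant has meaning only relative to some standard. That standard may itself be a quantum system, like the clock of the Page–Wootters mechanism [2]. It is then imperfect, and part of what could be said relative to a classical frame is lost [3]. One would like to know how small the loss can be.

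Martinelli and Soares-Pinto [1], building on Vaccaro et al. [4], quantified what survives by the mutual asymmetry $\mathcal A(\rho:\sigma)$ of a system $\rho$ and a reference $\sigma$. In terms of the relative entropy of asymmetry $A$, they showed that

$$0\le \mathcal A(\rho:\sigma)\le\min\{A(\rho),A(\sigma)\}, \tag{1}$$

and argued that a large reference reaches the upper bound. Carmo and Soares-Pinto [6] later related this measure to the relative entropy of entanglement. Equation (1) does not say how large the gap must be for a reference of given quality.

For pure states of $U(1)$, the gap is the entropy gained by adding independent integer variables. Tao [8] proved that two identically distributed variables of large entropy gain at least $\frac12\log 2-o(1)$, a discrete form of the Shannon–Stam entropy power inequality [7]. Recently, Wang [9] removed the assumption of identical laws, and Liu [10] treated longer sums. Related results cover bosonic modes and real variables with quantum conditioning [11], classical variables on compact abelian groups [12], and volumes of product sets in compact Lie groups [13]. None of these bounds the gap for mixed states of a periodic clock, or for quantum frames of a non-abelian group.

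In this paper we show that, for all states with $A(\rho)\le A(\sigma)$,

$$e^{2A(\rho\otimes\sigma)/m}\ \ge\ e^{2A(\sigma)/m}+(1-o(1))\,e^{2A(\rho)/m}\qquad\text{as }A(\rho)\to\infty ,$$

with the optimal exponent $m$ for each group. We also find the asymptotically best reference for any fixed system with an infinite orbit. The main step is to show that a highly asymmetric state which gains little from a second copy carries classical information that a measurement can extract.

Secs. II and III introduce the measures and their basic properties. Sec. IV gives the results and some examples. The proofs are in the appendices.

## II. Quantum reference frames in composed systems

Let $G$ be a compact Lie group of positive dimension, with Haar probability measure $\mu$ and identity $\mathsf e$. A *frame* is a density operator $\rho$ on a finite-dimensional space carrying a continuous unitary representation $U$ of $G$. Composed systems carry the tensor product representation. We write $\rho_g=U_g\rho U_g^\dagger$ and $\mathcal G(\rho)=\int\rho_g\,d\mu(g)$. Logarithms are natural and $h$ is the binary entropy.

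The asymmetry [4,5] and the mutual asymmetry [1] are

$$A(\rho)=S(\mathcal G(\rho))-S(\rho)=D(\rho\|\mathcal G(\rho)),\qquad 
\mathcal A(\rho:\sigma)=A(\rho)+A(\sigma)-A(\rho\otimes\sigma).$$

Suppose a classical frame $C$ holds a uniformly random $g$, and systems $S$ and $R$ are prepared in $\rho_g\otimes\sigma_g$. Then $A(\rho)=I(C:S)$ and $\mathcal A(\rho:\sigma)=I(S:R)$. We call the gap in Eq. (1) the *deficit*:

$$\delta(\rho|\sigma):=A(\rho)-\mathcal A(\rho:\sigma)=A(\rho\otimes\sigma)-A(\sigma)=I(C:S|R).$$

### A qubit read by a finite clock

Take $G=U(1)$. A pure state has $A=H(X)$, the Shannon entropy of its charge, and independent charges add. The main example of Ref. [1] is the qubit $|+\rangle$ with a clock in a uniform superposition of $d$ levels. This clock has asymmetry $\log d$ and leaves a deficit $(\log2)/d$. We will see that the optimum at the same asymmetry is of order $d^{-2}$.

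## III. Asymmetry as a resource and its degradation

We use three elementary properties of the deficit.

**(P1)** By strong subadditivity, $0\le\delta(\rho|\sigma\otimes\tau)\le\delta(\rho|\sigma)$. The chain rule then gives $\delta(\rho^{\otimes k}|\sigma)\le k\,\delta(\rho|\sigma)$, and shows that $A(\rho^{\otimes k})$ is nondecreasing and concave in $k$.

**(P2)** For any distribution of $C$, $I(C:S|R)\le\delta(\rho|\sigma)$. Indeed, conditional entropy is concave and invariant under $U_g\otimes U_g$, so the uniform distribution maximizes it.

**(P3)** Restricting to a closed subgroup $N$ cannot increase the deficit. Indeed, $A_G-A_N$ is the Holevo information about the coset $gN$, and this is at least as large for $\rho\otimes\sigma$ as for $\sigma$.

For $0<\lambda<1$, it is convenient to combine the two deficits:

$$\Gamma_\lambda(\rho,\sigma):=\lambda\,\delta(\rho|\sigma)+(1-\lambda)\,\delta(\sigma|\rho)
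=\delta(\rho|\sigma)-(1-\lambda)[A(\rho)-A(\sigma)]. \tag{2}$$

### Diffusion of a frame

Choose any bi-invariant Riemannian metric on $G$, and let $W_t$ be Brownian motion started at $\mathsf e$. Define $P_t\rho=\mathbb E\,\rho_{W_t}$. The law of $W_t$ is invariant under conjugation and inversion. Hence $P_t$ commutes with the group action, and $A(P_t\rho)=S(\mathcal G(\rho))-S(P_t\rho)$ is nonincreasing in $t$.

## IV. Results and discussion

### A. The gap in the bound on mutual asymmetry

Our first result bounds the deficits by the asymmetry lost under diffusion. It adapts the heat-flow method of Refs. [7,11] and is proved in Appendix A.

**Lemma 1.** *For all frames, all $t>0$ and all $0<\lambda<1$,*

$$\Gamma_\lambda(\rho,\sigma)\ge\lambda\,[A(P_{\lambda t}\rho)-A(P_t\rho)]+(1-\lambda)\,[A(P_{(1-\lambda)t}\sigma)-A(P_t\sigma)].$$

It remains to find a time scale at which enough asymmetry is lost. Let $m=m(G)\ge1$ be the least codimension of a proper closed subgroup of the identity component $G^0$. Thus $m=1$ for $U(1)$, and $m=2$ for $SU(2)$ and $SO(3)$. We write $E_r$ for the open $r$-neighbourhood of a set $E$.

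**Proposition 1.** *Let $N$ be $U(1)$ or a compact connected simple Lie group, with a fixed bi-invariant metric. Let $\rho_i$ be frames for $N$ with $A(\rho_i)\to\infty$ and $\sup_i\delta(\rho_i|\rho_i)<\infty$. Along a subsequence, there are covering homomorphisms $\pi_i:N\to N$, a compact set $E\subset N$, constants $c,K>0$, and measurements such that:*

1. *$\mu(E_r)\le Kr^{m(N)}$ for all $r>0$.*
2. *In the state $(\rho_i)_g$, the measurement either fails or returns $\pi_i(g)\xi$, where $\xi$ has a subprobability law $\nu_i$ that does not depend on $g$.*
3. *The laws $\nu_i$ converge weakly to a measure $\nu$ with $\nu(E)\ge c$.*

In words, one measurement has a fixed chance of locating the group element in at least $m(N)$ directions. The proof, in Appendix B, follows Refs. [8,13] in using the structure of approximate groups. The new part is obtaining such a group from an arbitrary quantum state.

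To control small errors we also need a quantitative notion of resolution.

**Definition 1.** *A frame $\tau$ resolves $n$ parameters with precision $k\ge1$ and constant $M$ if there are a smooth map $\Phi:G\to\mathbb R^n$ and a measurement with outcome $Y\in\mathbb R^n$ such that:*

- *the left-invariant derivatives of $\Phi$ of orders one to three are bounded by $M$;*
- *the differential $d\Phi_{\mathsf e}$ has $n$ singular values at least $1/M$;*
- *$\mathbb E|Y-\Phi(g)|^2\le M/k$ in every state $\tau_g$.*

**Lemma 2.** *If $\tau$ and $\tau'$ both resolve $n$ parameters with precision $k$ and constant $M$, then*

$$\Gamma_\lambda(\tau,\tau')\ge\tfrac n2h(\lambda)-Kk^{-1/4}.$$

*Here $K$ depends only on $M$, $\dim G$ and a lower bound for $\min\{\lambda,1-\lambda\}$.*

This is proved in Appendix C. Together, these statements give our main result, proved in Appendix D.

**Theorem 1.** *There is a function $\epsilon_G:[0,\infty)\to[0,1]$, tending to zero at infinity, such that all frames with $A(\rho)\le A(\sigma)$ satisfy*

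$$e^{2A(\rho\otimes\sigma)/m}\ge e^{2A(\sigma)/m}+[1-\epsilon_G(A(\rho))]\,e^{2A(\rho)/m}. \tag{3}$$

*Equivalently,*

$$\mathcal A(\rho:\sigma)\le A(\rho)-\frac m2\log\!\Big(1+[1-\epsilon_G(A(\rho))]\,e^{-2[A(\sigma)-A(\rho)]/m}\Big). \tag{4}$$

*For every $G$, the inequality is asymptotically attained at every fixed value of $A(\sigma)-A(\rho)$. In particular, $m$ cannot be replaced by a larger number.*

The error depends neither on the representations nor on their dimensions. It multiplies only the smaller term of Eq. (3), so Eq. (4) improves on Eq. (1) even when the two frames are very unequal. Two large frames of equal asymmetry miss the bound (1) by at least $\frac m2\log2-o(1)$.

### B. The best reference for a given system

Now fix the system and let only the reference grow. Define

$$\delta^*_\rho(a)=\inf\{\delta(\rho|\sigma):A(\sigma)\le a\},$$

where the infimum runs over all representations and all states.

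**Theorem 2.** *Suppose the orbit $\{\rho_g\}$ has dimension $n\ge1$. Then the limit*

$$b(\rho)=\lim_{k\to\infty}\Big[A(\rho^{\otimes k})-\frac n2\log k\Big]$$

*exists and is finite, and*

$$\delta^*_\rho(a)=(1+o(1))\,\frac n2\,e^{2[b(\rho)-a]/n}\qquad(a\to\infty). \tag{5}$$

*This value is attained asymptotically by $\sigma=\rho^{\otimes k}$, with $k$ the largest integer such that $A(\rho^{\otimes k})\le a$.*

The proof is in Appendix E. The logarithmic growth of $A(\rho^{\otimes k})$ goes back to Ref. [5]. The point of the theorem is that no other reference does better to leading order.

Since $\delta^*_\rho$ is nonincreasing, Eq. (5) shows that it is positive for every $a$. So no finite-dimensional reference achieves $\mathcal A(\rho:\sigma)=A(\rho)$ when $n\ge1$. If the orbit is finite, a classical record of the orbit point does achieve it.

### C. Some examples

*a. The qubit.* For $|+\rangle$ under $U(1)$, $A(\rho^{\otimes k})$ is the binomial entropy $\frac12\log(\pi ek/2)+o(1)$. Hence

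$$\delta^*_\rho(\log d)=(1+o(1))\,\frac{\pi e}{4d^2}.$$

This is quadratically smaller than the deficit of the uniform clock of Sec. II.

*b. Spins.* For $SU(2)$, Theorem 1 reads

$$e^{A(\rho\otimes\sigma)}\ge e^{A(\sigma)}+(1-o(1))\,e^{A(\rho)}.$$

A spin-$j$ coherent state has $e^A=2j+1$. Two aligned ones satisfy $e^{A(\rho\otimes\sigma)}=e^{A(\sigma)}+e^{A(\rho)}-1$. They are therefore asymptotically extremal among all states, pure or mixed, in all representations.

A pure spin-$\frac12$ system has $n=2$ and $b=0$. Since $A\le\log d$ in dimension $d$, every $d$-dimensional reference leaves a deficit of at least $(1-o(1))/d$. An aligned coherent state leaves $\log(1+1/d)$.

*c. Integer charges.* For independent, finitely supported integer variables with $H(X)\le H(Y)$, Theorem 1 gives

$$e^{2H(X+Y)}\ge e^{2H(Y)}+(1-o(1))\,e^{2H(X)}\qquad\text{as }H(X)\to\infty.$$

This implies the asymptotic bounds of Refs. [8,9] for such variables, though without the explicit rate of Ref. [9].

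## V. Conclusion

We have found the leading gap in the upper bound on mutual asymmetry, both for two large frames and for a fixed system with a large reference. In the first case it is governed by the largest proper subgroup. In the second it is governed by the stabilizer of the system, and copies of the system form an optimal reference.

The proof of Theorem 1 uses compactness and gives no rate for $\epsilon_G$. Example b shows that $\epsilon_{SU(2)}(a)\ge e^{-a}$ at $a=\log(2j+1)$, and we do not know whether this is the true order. We have also not treated initially correlated states of system and reference.

---

# Supplementary Material

## Appendix A: Proof of Lemma 1

By continuity we may take $\rho$ and $\sigma$ of full rank. Let $X_a$ be the Hermitian generators of an orthonormal basis of the Lie algebra, so that $P_t=\exp(-\frac t2\sum_a[X_a,[X_a,\cdot\,]])$. For Hermitian $Y$, set

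$$J_Y(\omega)=\operatorname{tr}\big([Y,[Y,\omega]]\log\omega\big)=\frac{d^2}{ds^2}D(e^{-isY}\omega e^{isY}\|\omega)\Big|_{s=0},
\qquad J=\sum_aJ_{X_a}.$$

The function $J_Y$ is quadratic in $Y$ and additive on product states with local generators. It is convex in $\omega$, by joint convexity of $D$. It does not change if an operator commuting with $\omega$ is added to $Y$. Moreover, $J(\omega_g)=J(\omega)$ and $\frac d{dt}S(P_t\omega)=\frac12J(P_t\omega)$.

On a globally invariant operator, acting with $g$ on one factor is the same as acting with $g^{-1}$ on the other. Diffusion can therefore be moved between the factors:

$$\Omega_t:=\mathcal G(P_{\lambda t}\rho\otimes P_{(1-\lambda)t}\sigma)=\mathcal G(P_t\rho\otimes\sigma)=\mathcal G(\rho\otimes P_t\sigma)=(P_t\otimes\mathrm{id})\,\Omega_0 .$$

The total generator commutes with $\Omega_t$. So, in computing the entropy production, we may replace $X_a\otimes\mathbb 1$ by

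$$Y_a=\lambda X_a\otimes\mathbb 1-(1-\lambda)\mathbb 1\otimes X_a .$$

Convexity under the twirl and additivity then give

$$\frac{d}{dt}S(\Omega_t)=\frac12\sum_aJ_{Y_a}(\Omega_t)\le\frac{\lambda^2}2J(P_{\lambda t}\rho)+\frac{(1-\lambda)^2}2J(P_{(1-\lambda)t}\sigma).$$

Let $\mathcal A_t=S(\mathcal G(\rho))+S(\mathcal G(\sigma))-S(\Omega_t)$. Integrating from $0$ to $t$,

$$\mathcal A_0-\mathcal A_t\le\lambda[A(\rho)-A(P_{\lambda t}\rho)]+(1-\lambda)[A(\sigma)-A(P_{(1-\lambda)t}\sigma)].$$

Now $\mathcal A_t=\mathcal A(P_t\rho:\sigma)=\mathcal A(\rho:P_t\sigma)$, so Eq. (1) gives $\mathcal A_t\le\lambda A(P_t\rho)+(1-\lambda)A(P_t\sigma)$. Since $\Gamma_\lambda=\lambda A(\rho)+(1-\lambda)A(\sigma)-\mathcal A_0$, the lemma follows. ∎

## Appendix B: Proof of Proposition 1

Let $\delta(\rho_i|\rho_i)\le\kappa$. In the first three steps we drop the index $i$, write $a=A(\rho)$, and take $a$ large. All constants in these steps depend only on $\kappa$.

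**Step 1: tests on one and two copies.** Frenkel's formula [14] states that, for density operators,

$$D(\omega\|\omega')=\int_0^\infty\big[\operatorname{tr}(\omega-e^s\omega')_++e^{-s}\operatorname{tr}(\omega'-e^s\omega)_+\big]\,ds .$$

For $k=1,2$, define

$$u_k(s)=\operatorname{tr}\big(\rho^{\otimes k}-e^s\mathcal G(\rho^{\otimes k})\big)_+=\max_{0\le T\le\mathbb 1}\operatorname{tr}T\big(\rho^{\otimes k}-e^s\mathcal G(\rho^{\otimes k})\big).$$

These functions are nonincreasing, and $0\le u_1\le u_2\le1$. The second term in Frenkel's formula contributes between $0$ and $1$, so

$$\int_0^\infty u_1\ge a-1,\qquad\int_0^\infty u_2\le a+\kappa .$$

Let $T$ be optimal for $u_1(s)$, and put $p=\operatorname{tr}T\rho\in[u_1(s),1]$. On two copies, use the test $\mathbb 1-(\mathbb 1-T)^{\otimes2}$, which is at most $T\otimes\mathbb 1+\mathbb 1\otimes T$. For $s\ge\log4$ it gives

$$u_2(s-\log4)\ge2p-p^2-\tfrac12[p-u_1(s)]\ge u_1(s)+\tfrac12u_1(s)[1-u_1(s)].$$

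The last step holds because the middle expression is concave in $p$ and satisfies the bound at both endpoints. Integrating,

$$\int_0^\infty u_1(1-u_1)\le V:=2(\kappa+1+\log4).$$

Put $s_1=a-1-100V$ and $\Lambda=e^{s_1}/100$. Then $u_1(s_1)\ge0.99$. Otherwise $\int_{s_1}^\infty u_1<100V$, which contradicts $\int_0^\infty u_1\ge a-1$. It follows that $\int_0^{s_1}u_1\ge s_1-2V$, and hence

$$\int_{s_1}^\infty u_2\le V':=\kappa+1+102V .$$

By monotonicity, $u_2(s_1+2V'/p)\le p/2$ for any $p>0$. Consequently, every test $T'$ on two copies satisfies

$$\operatorname{tr}T'\rho^{\otimes2}\ge p\quad\Longrightarrow\quad\operatorname{tr}T'\mathcal G(\rho^{\otimes2})\ge\frac{\beta(p)}\Lambda,\qquad\beta(p):=\frac p{200}e^{-2V'/p}. \tag{S1}$$

**Step 2: a covariant measurement.** Let $T^0$ be optimal for $u_1(s_1)$. Then $\operatorname{tr}T^0\rho\ge0.99$ and

$$\operatorname{tr}\mathcal G(T^0)\rho=\operatorname{tr}T^0\mathcal G(\rho)\le e^{-s_1}.$$

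Let $\Pi$ be the spectral projection of $\mathcal G(T^0)$ on $[0,1/\Lambda]$. It commutes with the representation, and Markov's inequality gives $\operatorname{tr}(\mathbb 1-\Pi)\rho\le0.01$. Thus $T=\Pi T^0\Pi$ satisfies

$$\Lambda\,\mathcal G(T)\le\mathbb 1,\qquad \operatorname{tr}T\rho=\|\sqrt{T^0}\,\Pi\sqrt\rho\|_2^2\ge(\sqrt{0.99}-0.1)^2\ge\tfrac12 .$$

The operators $\Lambda U_xTU_x^\dagger\,d\mu(x)$, together with a failure outcome, form a measurement. In the state $\rho_g$, its outcome has density $\Lambda f(g^{-1}x)$, where

$$f(x)=\operatorname{tr}U_xTU_x^\dagger\rho\in[0,1],\qquad\int f\,d\mu\le1/\Lambda .$$

Applying Eq. (S1) to $T\otimes T$ gives $\int f^2d\mu\ge2c_1/\Lambda$, with $c_1=\beta(1/4)/2$. Since $\int f^2\le\mu\{f>c_1\}+c_1/\Lambda$, the open set $\Sigma=\{f>c_1\}$ satisfies

$$c_1/\Lambda\le\mu(\Sigma)\le1/(c_1\Lambda).$$

**Step 3: an approximate subgroup.** Measure both copies. In the state $\mathcal G(\rho^{\otimes2})$, the outcomes have density $\varphi(x_1^{-1}x_2)$, where

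$$\varphi(z)=\Lambda^2\int f(y)f(yz)\,d\mu(y),\qquad\int\varphi\,d\mu\le1 .$$

Put $c_2=\frac12c_1^2\,\beta(c_1^4/2)$. Consider the test that accepts when $x_1,x_2\in\Sigma$ and $\varphi(x_1^{-1}x_2)\le c_2\Lambda$. It accepts $\mathcal G(\rho^{\otimes2})$ with probability at most $c_2/(c_1^2\Lambda)$. By Eq. (S1), it accepts $\rho^{\otimes2}$ with probability less than $c_1^4/2$.

In the state $\rho^{\otimes2}$, the outcome density on $\Sigma\times\Sigma$ is at least $c_1^2\Lambda^2\ge c_1^4/\mu(\Sigma)^2$. So at least half of $\Sigma\times\Sigma$ is rejected. For those pairs, $x_1^{-1}x_2$ lies in $Q=\{\varphi>c_2\Lambda\}$, and $\mu(Q)\le1/(c_2\Lambda)$. By Cauchy–Schwarz,

$$\|1_{\Sigma^{-1}}*1_\Sigma\|_2^2\ge\frac{\mu(\Sigma)^4}{4\mu(Q)}\ge\frac{c_1c_2}4\,\mu(\Sigma)^3. \tag{S2}$$

Call $B$ a *$K$-approximate subgroup* if it is open, symmetric, contains $\mathsf e$, and $B^2\subset FB$ for some set $F$ with $|F|\le K$. We use Tao's noncommutative Balog–Szemerédi–Gowers theorem [15, Theorem 5.4]. It states that an open set satisfying Eq. (S2) admits a $K$-approximate subgroup $B$ and an element $y$ with

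$$\mu(B)\le K\mu(\Sigma),\qquad\mu(\Sigma\cap By)\ge\mu(\Sigma)/K,$$

where $K$ depends only on $c_1c_2$. (Passing to $B^2$ ensures that the identity is included.)

Replace the outcome $x$ by $xy^{-1}$. It now has the form $g\zeta$, where the law of $\zeta$ does not depend on $g$. Its density is at least $c_1\Lambda$ on a subset of $B$ of measure at least $c_1/(K\Lambda)$.

Restoring the index, we have $K$-approximate subgroups $B_i$ with $\mu(B_i)\le K/(c_1\Lambda_i)\to0$. It now suffices to find $\pi_i$ and a set $E$ satisfying item 1 such that, for each $r>0$,

$$\mu\{x\in B_i:\pi_i(x)\notin E_r\}=o(\mu(B_i)). \tag{S3}$$

Indeed, $\xi=\pi_i(\zeta)$ then lies in $E_r$ with probability at least $c_1^2/K-o(1)$. Any weak limit of its laws gives mass at least $c_1^2/K$ to $E$.

**Step 4: the circle.** We use an argument of Green and Ruzsa [16], in additive notation. Since $lB_i\subset(l-1)F_i+B_i$, we have $\mu(lB_i)\le l^K\mu(B_i)$.

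Let $\chi_i(q)$ be the Fourier coefficients of the uniform law on $B_i$, which are real. Let $\theta_i=\max_{q\ne0}|\chi_i(q)|$, attained at $q_i$. Parseval and Cauchy–Schwarz give

$$1+\frac{\theta_i^{2l-2}}{\mu(B_i)}\ge\sum_q\chi_i(q)^{2l}\ge\frac1{l^K\mu(B_i)} .$$

Letting $i\to\infty$ and then $l\to\infty$ shows that $\theta_i\to1$. So Eq. (S3) holds with $\pi_i(x)=2q_ix$ and $E=\{0\}$.

**Step 5: simple groups.** Take $\pi_i=\mathrm{id}$. Along a subsequence, the closures of $B_i$ converge in Hausdorff distance to a compact set $E$, and Eq. (S3) is immediate. The set $E$ is symmetric, contains $\mathsf e$, and satisfies $E^2\subset FE$ for a finite $F$. It remains to prove item 1.

The set $E^4$ is covered by finitely many translates $xE$. Those that miss $\mathsf e$ stay at positive distance from it. Those that contain $\mathsf e$ have $x\in E$, and so lie in $E^2$. Hence $E^4$ and $E^2$ agree near $\mathsf e$, so $E^2$ is a closed local subgroup.

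By the local form of Cartan's closed-subgroup theorem [17], $E^2$ agrees near $\mathsf e$ with the exponential of a neighbourhood of zero in a subalgebra $\mathfrak h$. By compactness, finitely many translates of this piece cover $E$. Therefore $\mu(E_r)=O(r^{\operatorname{codim}\mathfrak h})$.

A nonzero proper subalgebra is not an ideal, so its normalizer is a proper closed subgroup. Thus every proper subalgebra has codimension at least $m(N)$, and we need only exclude that $\mathfrak h$ is the whole Lie algebra.

Suppose it is. Then $E^l=N$ for some $l$, so $B_i^l$ is $o(1)$-dense in $N$, although its measure tends to zero. Let $O_r$ be the open ball of radius $r$ about $\mathsf e$. It is invariant under conjugation, and $O_{2r}$ is covered by $K_0$ translates of $O_r$, with $K_0$ independent of $r$. So $B_i^lO_r$ is a $K_1$-approximate subgroup, where $K_1=K_0K^l$.

Doubling $r$ multiplies its measure by at most $K_0$. As $r\to0$, its measure tends to a limit at most $\mu(B_i^{l+1})=o(1)$. For large $i$ we can thus choose $D_i=B_i^lO_{r_i}$ with

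$$\frac1{2K_0K_1^3}\le\mu(D_i)\le\frac1{2K_1^3}.$$

The functions $w_i=1_{D_i}*1_{D_i}*1_{D_i}$ are equicontinuous, by the quasirandomness argument of Ref. [18]. In an irreducible representation of dimension $d$, the Fourier coefficient of $1_{D_i}$ has operator norm at most $d^{-1/2}$, by Plancherel. So the representations of dimension above $d_0$ contribute at most $d_0^{-1/2}$ to $w_i$, uniformly. Only finitely many other representations exist.

Since $\int w_i=\mu(D_i)^3$ is bounded below, $D_i^3$ contains a ball whose radius does not depend on $i$. As $D_i$ is $o(1)$-dense, $D_i^4=N$ for large $i$. But $\mu(D_i^4)\le K_1^3\mu(D_i)\le\frac12$, a contradiction. ∎

## Appendix C: Proof of Lemma 2

After an affine change of $Y$ and $\Phi$, we may assume that $\Phi(\mathsf e)=0$ and $d\Phi_{\mathsf e}\,d\Phi_{\mathsf e}^T=\mathbb 1$. Put $t=k^{-1/2}$, and let $\beta_s$ be the Brownian motion in the Lie algebra that drives $W_s$. Itô's formula, applied to $\Phi$ and to its first derivatives, gives

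$$\|\Phi(W_t)-d\Phi_{\mathsf e}\beta_t\|_{L^2}=O(t).$$

Prepare $\tau_{W_t}$ and measure $Y$. Then $Y=Z+Z'+O_{L^2}(t)$, where

$$Z=d\Phi_{\mathsf e}\beta_{(1-\lambda)t},\qquad Z'=d\Phi_{\mathsf e}(\beta_t-\beta_{(1-\lambda)t}).$$

These are independent Gaussians with covariances $(1-\lambda)t\,\mathbb 1$ and $\lambda t\,\mathbb 1$. Hence

$$\|Z-(1-\lambda)Y\|_{L^2}\le\sqrt{n\lambda(1-\lambda)t}+O(t).$$

The Gaussian maximum-entropy bound now gives $I(Z:Y)\ge\frac n2\log\frac1\lambda-O(\sqrt t)$.

The variable $Z$ is a function of the path up to time $(1-\lambda)t$. The Holevo information about that path is $S(P_t\tau)-S(P_{\lambda t}\tau)$. Therefore

$$A(P_{\lambda t}\tau)-A(P_t\tau)\ge\frac n2\log\frac1\lambda-O(k^{-1/4}).$$

The same holds for $\tau'$ with $1-\lambda$ in place of $\lambda$. Lemma 1 completes the proof. ∎

## Appendix D: Proof of Theorem 1

**Reduction to one factor.** Write $G^0=N_1\cdots N_p$ as a product of commuting circles and compact connected simple groups. Each has $m(N_j)\ge m$, because a proper closed subgroup of $N_j$, multiplied by the other factors, keeps its codimension.

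The twirls $\mathcal G_j$ over the factors commute. Telescoping and data processing give

$$A_{G^0}(\rho)=\sum_jA_{N_j}(\mathcal G_1\cdots\mathcal G_{j-1}\rho)\le\sum_jA_{N_j}(\rho).$$

Also $A_G\le A_{G^0}+\log[G:G^0]$. So if $A(\rho_i)\to\infty$, some factor $N$ has $A_N(\rho_i)\to\infty$ along a subsequence. By (P3), lower bounds on deficits may be proved for $N$.

Whenever we apply Proposition 1, we define the diffusion of the $i$th frames using the pullback of the fixed metric by $\pi_i$. Then $\pi_i(W_t)$ is Brownian motion for the fixed metric.

**Step 1: a linear inequality.** We claim that if $A(\rho_i)\to\infty$, then for any frames $\sigma_i$ and any fixed $\lambda$,

$$\liminf_i\Gamma_\lambda(\rho_i,\sigma_i)\ge\tfrac m2h(\lambda). \tag{S4}$$

Suppose not, and pass to a violating subsequence and a factor $N$. Both deficits are then bounded by some $\kappa/2$. By (P1),

$$\delta(\rho_i|\rho_i)\le\delta(\sigma_i\otimes\rho_i|\rho_i)\le\delta(\sigma_i|\rho_i)+\delta(\rho_i|\sigma_i)\le\kappa,$$

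so Proposition 1 applies.

Fix $0<\eta<1$, and choose $k$ with $(1-c/2)^k\le\eta/2$. For $0<r<\frac12$, let $g=W'W''$ be a product of independent Brownian increments of durations $1-r^2$ and $r^2$. Prepare $S_1,\dots,S_k$ in the state $(\rho_i)_g^{\otimes k}$ and measure each copy. Call the outcomes $y_j$, and put $z=\pi_i(W')$.

There is an $M$, independent of $r$, such that $\pi_i(W'')$ is within $Mr$ of $\mathsf e$ with probability at least $1-\eta/2$. Also $\nu_i(E_r)\ge c/2$ for large $i$. Since $z^{-1}y_j=\pi_i(W'')\xi_j$, the event

$$\{z^{-1}y_j\in E_{(M+1)r}\text{ for some }j\}$$

has probability at least $1-\eta$.

The density of $z$ is bounded uniformly in $r$. Under the product of the marginals of $z$ and $(y_j)$, the same event therefore has probability $O_\eta(r^m)$. Data processing gives

$$I(W':S_1\cdots S_k)\ge(1-\eta)\,m\log\tfrac1r-O_\eta(1).$$

By (P1) and (P2), $I(W':S_2\cdots S_k|S_1)\le I(g:S_2\cdots S_k|S_1)\le(k-1)\kappa$. Hence, for all large $i$,

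$$A(P_{r^2}\rho_i)-A(P_1\rho_i)=I(W':S_1)\ge(1-\eta)\,m\log\tfrac1r-K_\eta, \tag{S5}$$

where $K_\eta$ is independent of $r$ and $i$.

To transfer this to $\sigma_i$, take $C$ uniform and prepare $S$ and $R$ at the group element $g=CW_t$. Then

$$A(P_t\rho_i)=I(C:S)\le I(C:R)+I(g:S|R)\le A(P_t\sigma_i)+\kappa/2,$$

and the same holds with the roles reversed. So $\sigma_i$ also satisfies Eq. (S5), with a larger $K_\eta$.

Let $\lambda_0=\min\{\lambda,1-\lambda\}$. For any nonincreasing function $\alpha$ and any $\lambda'\in[\lambda_0,1)$,

$$\int_{r^2}^{1/\lambda_0}[\alpha(\lambda't)-\alpha(t)]\frac{dt}t
=\int_{\lambda'r^2}^{r^2}\alpha\,\frac{dt}t-\int_{\lambda'/\lambda_0}^{1/\lambda_0}\alpha\,\frac{dt}t
\ge[\alpha(r^2)-\alpha(1)]\log\frac1{\lambda'} .$$

Integrating Lemma 1 over this range of $t$ yields

$$\Gamma_\lambda(\rho_i,\sigma_i)\,\log\frac1{\lambda_0r^2}\ge h(\lambda)\Big[(1-\eta)\,m\log\frac1r-K_\eta\Big].$$

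Letting $i\to\infty$, then $r\to0$, then $\eta\to0$, contradicts the assumption. This proves Eq. (S4).

**Step 2: an additive error.** As $A(\tau)\to\infty$, uniformly in $\sigma$,

$$\delta(\tau|\sigma)\ge\frac m2\log\big(1+e^{2v/m}\big)-o(1),\qquad v=A(\tau)-A(\sigma). \tag{S6}$$

Indeed, $\delta(\tau|\sigma)\ge\max\{0,v\}$. Along a sequence violating Eq. (S6) by a fixed amount, $v$ must therefore stay bounded, and we may assume that it converges. Equations (2) and (S4) give

$$\delta(\tau|\sigma)\ge(1-\lambda)v+\tfrac m2h(\lambda)-o(1).$$

Optimizing $\lambda$ at the limiting value of $v$ gives Eq. (S6).

**Step 3: many copies.** We claim that, as $A(\rho)\to\infty$,

$$A(\rho^{\otimes k})\ge A(\rho)+\tfrac m2\log k-o(1)\qquad\text{uniformly over }k=2^L. \tag{S7}$$

Put $\Delta_j(\rho)=\delta(\rho^{\otimes2^j}|\rho^{\otimes2^j})-\frac m2\log2$. If the claim fails, there are frames with $A(\rho_i)\to\infty$ and $\sum_{j<L_i}\Delta_j(\rho_i)\le-\varepsilon<0$.

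Pass to a factor $N$, and replace $\rho_i$ by $\rho_i^{\otimes2^j}$, where $j$ is the first index with $\Delta_j<0$. This preserves the violation. Now $\delta(\rho_i|\rho_i)$ is bounded, so Proposition 1 applies.

Since $\nu(E)>0=\mu(E)$, the stabilizer of $\nu$ under left translations is a proper closed subgroup. Its codimension is at least $m$. Its Lie algebra is the common kernel of the differentials at $\mathsf e$ of the maps $g\mapsto\int\phi(gx)\,d\nu(x)$, with $\phi$ smooth. We can therefore choose a smooth $\phi:N\to\mathbb R^m$ for which this differential has rank $m$.

By weak convergence, the maps

$$\Phi_i(g)=\int\phi(\pi_i(g)x)\,d\nu_i(x)$$

satisfy the derivative conditions of Definition 1 in the pulled-back metrics, with one constant for all large $i$. Measure $k$ copies and average $\phi$ over the outcomes, counting failures as zero. This estimates $\Phi_i(g)$ with mean square error $O(1/k)$.

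Lemma 2 with $\lambda=\frac12$ now gives $\Delta_j(\rho_i)\ge-K2^{-j/4}$, uniformly in large $i$. For each fixed $j$, Step 1 gives $\liminf_i\Delta_j(\rho_i)\ge0$. By dominated convergence, the sum of the negative parts of the $\Delta_j(\rho_i)$ tends to zero. This contradiction proves Eq. (S7).

**Step 4: the inequality.** Let $x=e^{2[A(\rho)-A(\sigma)]/m}\le1$, and fix $0<s<\frac12$. Below, $o(1)$ refers to $A(\rho)\to\infty$ at fixed $s$.

If $x\ge s$, Eq. (S6) already gives $\delta(\rho|\sigma)\ge\frac m2\log(1+(1-o(1))x)$.

If $x<s$, choose $k=2^L$ with $s\le kx<2s$. By (P1) and Eqs. (S6) and (S7),

$$k\,\delta(\rho|\sigma)\ge\delta(\rho^{\otimes k}|\sigma)\ge\tfrac m2\log(1+kx)-o(1)\ge\tfrac m2kx\,(1-s-o(1)).$$

In both cases $\delta(\rho|\sigma)\ge\frac m2\log(1+(1-s-o(1))x)$. Since $s$ is arbitrary, Eqs. (3) and (4) follow.

**Sharpness.** Let $H\subset G^0$ be a closed subgroup of codimension $m$. Every closed subgroup of a compact Lie group is the stabilizer of a vector in a finite-dimensional representation [19]. Let $w$ be such a vector for $H$, and add a trivial summand. The pure state $\rho$ proportional to $w\oplus1$ has stabilizer $H$, so its orbit has dimension $m$.

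Theorem 2, whose proof does not use Theorem 1, gives

$$e^{2A(\rho^{\otimes k})/m}=(1+o(1))\,e^{2b(\rho)/m}\,k .$$

Hence the pairs $(\rho^{\otimes k},\rho^{\otimes l})$ attain Eq. (3) asymptotically whenever $k/l$ converges to a number in $(0,1]$. ∎

## Appendix E: Proof of Theorem 2

Write $A_k=A(\rho^{\otimes k})$ and $b_k=A_k-\frac n2\log k$.

The map $g\mapsto\rho_g$ has rank $n$. So there are $n$ observables whose expectations define a map $\Phi$ of rank $n$ at $\mathsf e$. On each of $k$ copies, measure one of them chosen at random. The rescaled averages estimate $\Phi(g)$ with mean square error $O(1/k)$. By Lemma 2, for every frame $\sigma$,

$$\Gamma_\lambda(\rho^{\otimes k},\sigma\otimes\rho^{\otimes l})\ge\tfrac n2h(\lambda)-K\min\{k,l\}^{-1/4}. \tag{S8}$$

Here $K$ is independent of $\sigma$, and is uniform for $\lambda$ in compact subsets of $(0,1)$.

**Step 1: $b_k$ is bounded above.** Let $H$ be the stabilizer of $\rho$, and cover $G/H$ by $O(k^{n/2})$ balls of radius $k^{-1/2}$. Revealing which ball contains $gH$ provides at most $\frac n2\log k+O(1)$ of information. Up to a unitary, what remains is the Holevo information of states $\rho_w^{\otimes k}$ with $w$ within $k^{-1/2}$ of $\mathsf e$.

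Let $\psi$ purify $\rho$, and put $\psi_w=(U_w\otimes\mathbb 1)\psi$. Then $1-|\langle\psi|\psi_w\rangle|^2=O(1/k)$. Any mixture of the states $\psi_w^{\otimes k}$ lies in the symmetric subspace. That subspace has an orthonormal basis labelled by the occupation numbers of the finitely many modes orthogonal to $\psi$, and these numbers have bounded mean. The mixture therefore has bounded entropy. By data processing, the remaining Holevo information is $O(1)$.

**Step 2: $b_k$ converges.** We use near-superadditivity, as in Ref. [20]. Take $\sigma$ trivial and $\lambda=l/(k+l)$ in Eq. (S8). For $\frac12\le k/l\le2$, this gives

$$b_{k+l}\ge\frac{k\,b_k+l\,b_l}{k+l}-K\min\{k,l\}^{-1/4}.$$

Fix $k_0$, and let $\underline b_j=\min_{1\le q\le2^j}b_{qk_0}$. Splitting $q$ into $\lfloor q/2\rfloor+\lceil q/2\rceil$ shows that $\underline b_{j+1}\ge\underline b_j-O((2^jk_0)^{-1/4})$. Summing over $j$ gives $b_{qk_0}\ge b_{k_0}-O(k_0^{-1/4})$ for every $q$.

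Since $A_k$ is nondecreasing, $\liminf_kb_k\ge b_{k_0}-O(k_0^{-1/4})$. Letting $k_0\to\infty$ and using Step 1, $b_k$ converges to a finite limit $b$.

**Step 3: copies attain Eq. (5).** Put $k_a=e^{2(a-b)/n}$. The largest $k$ with $A_k\le a$ satisfies $k\sim k_a$. By concavity, with $j=\lfloor sk\rfloor$ and $0<s<1$,

$$\delta(\rho|\rho^{\otimes k})=A_{k+1}-A_k\le\frac{A_k-A_{k-j}}j=\frac1k\Big[\frac n{2s}\log\frac1{1-s}+o(1)\Big].$$

Letting $s\to0$ gives $\limsup_{a\to\infty}k_a\,\delta^*_\rho(a)\le n/2$.

**Step 4: no reference does better.** Suppose that, along a sequence $a\to\infty$, there are frames with $A(\sigma)\le a$ and $\delta(\rho|\sigma)\le\theta n/(2k_a)$, where $\theta<1$. Fix $s>0$, and put

$$k=\lfloor sk_a\rfloor,\qquad l=\lceil\sqrt{k_a}\rceil,\qquad\sigma'=\sigma\otimes\rho^{\otimes l}.$$

By (P1),

$$A(\sigma')\le a+l\,\delta(\rho|\sigma)=a+o(1),\qquad\delta(\rho^{\otimes k}|\sigma')\le k\,\delta(\rho|\sigma)\le\tfrac n2s\theta .$$

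By Step 2, $A_k=a+\frac n2\log s+o(1)$. Equations (2) and (S8), with $\lambda=1/(1+s)$, then give

$$\tfrac n2s\theta\ge\tfrac n2\big[h(\lambda)+(1-\lambda)\log s\big]-o(1)=\tfrac n2\log(1+s)-o(1).$$

This is false for small $s$, since $\theta<1$. Hence $\liminf_{a\to\infty}k_a\,\delta^*_\rho(a)\ge n/2$, which proves Eq. (5). ∎
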